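\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathfrak{C}_0}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\bS}[1]{\boldsymbol{\Sigma}_{#1}}
\newcommand{\bP}[1]{\boldsymbol{\Pi}_{#1}}
\newcommand{\rest}{\mathord{\upharpoonright}}
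\newcommand{\pins}{\vartriangleleft}
\newcommand{\ins}{\trianglelefteq}

\begin{document}

\title[Scales of minimal complexity in mice over $\R$]{Scales of minimal complexity in mice over $\R$:\\ weak gaps from optimal determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a mouse over $\R$ which ends a weak $\Sigma_1$--gap. We prove that the first new pointclass definable over $\M$ has the scale property, assuming only that the sets of reals in $\M$ are determined. No mouse capturing, no further determinacy and no restriction on the extender sequence is needed. This identifies exactly the levels at which new scales appear in any mouse over $\R$ satisfying $\AD$.
\end{abstract}
\maketitle

\section{Introduction}

This paper locates the scales of minimal complexity in an arbitrary mouse over the reals, using only the determinacy that holds in the mouse. By an \emph{$\R$--mouse} we mean a sound, countably iterable premouse over $\R$, with no bound on its extender sequence. We address the following form of a question studied by Cunningham \cite{C2,C3}.

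\begin{question}[Q]
Let $\M$ be an $\R$--mouse satisfying $\AD$. For which $j\ge1$ does $\bS{j}(\M)$ have the scale property?
\end{question}

Steel \cite{SL} answered this for the levels of $L(\R)$, and Cunningham \cite{C3} answered it for real mice with one measure. Cunningham's scale table has two sources of new scales. One is the beginning of a $\Sigma_1$--gap. The other is a \emph{weak} mouse. If $n=n(\M)$ is least such that $\bS{n}(\M)$ contains a set of reals outside $\M$, then weakness says that $\M$ realizes a $\Sigma_n$ type which none of its proper initial segments realizes (see Section~\ref{gaps}). In both cases Cunningham needs only $\M\models\AD$. For general extender sequences, the first case is known under the same hypothesis.

\begin{theorem}[Steel \cite{SK}]\label{steel}
If $\M$ is a passive, countably iterable premouse over $\R$ and $\M\models\AD$, then the lightface class $\Sigma_1(\M)$ has the scale property.
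\end{theorem}

The second case has been known only under one of three additional hypotheses:
\begin{enumerate}
\item every set of reals \emph{definable over} $\M$ is determined \cite[Theorem 4.16]{SK};
\item $\M$ has a special form: roughly, it has no extenders above $\Theta^\M$ \cite[Theorem 4.17]{SK};
\item the $\Sigma_1$ pointclass at the beginning of the gap is captured by mice with iteration strategies in that level \cite[Theorem 0.1]{SW}.
\end{enumerate}
Hypothesis (1) is more than a core model induction has available at this step, which is why (3) was introduced. The same three cases occur in Schlutzenberg and Trang's analysis of hybrid mice \cite{ST}. Our main theorem dispenses with all three.

\begin{theorem}\label{main}
Suppose that $\M$ is a weak $\R$--mouse satisfying $\AD$, and let $n=n(\M)$. Then $\bS{n}(\M)$ has the scale property. Moreover, each $\bS{n}(\M)$ set is a countable union of members of a self-justifying system contained in $\M$.
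\end{theorem}

The failure of $\AD$ is a $\Sigma_1$ statement, so it is enough to assume $\AD$ at the beginning of the gap. Combining Theorem~\ref{main} with the known negative results gives an exact criterion.

\begin{theorem}\label{criterion}
Suppose that $\M$ is an $\R$--mouse satisfying $\AD$ which does not begin a gap. The following are equivalent.
\begin{enumerate}
\item $\M$ is weak.
\item $\bS{j}(\M)$ has the scale property for some $j\ge1$.
\item Every set of reals in $\M$ has a scale definable over $\M$.
\end{enumerate}
\end{theorem}

The next consequence concerns exactly the mice for which the extra determinacy hypothesis above fails.

\begin{corollary}\label{firstfailure}
Suppose that $\M$ is an $\R$--mouse satisfying $\AD$ and that some set of reals definable over $\M$ is undetermined. Then every set of reals in $\M$ has a scale definable over $\M$.
\end{corollary}

The self-justifying system in Theorem~\ref{main} consists simply of the sets of reals in $\M$ that are $\Sigma_n$ definable, as points, from the standard parameters and a suitable real. Given a sequence along which all norms in this family converge, we build a limit model, prove it iterable, and identify it by comparison. There are no closed games with ordinal moves, and the only games played have payoff in $\M$.

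Several ingredients come from earlier work. Lemma~\ref{extend} is Moschovakis's periodicity argument, in the spirit of \cite{Mc}. Recognizing a model by a non-reflecting type is due to Steel \cite{SL}. That ordinal information can certify the iterability of a premouse over reals was shown by Cunningham for one measure (see \cite{C2}) and by Steel, through the local HOD, in general \cite{SK}. We obtain it here by a direct copying argument. The negative results are due to Martin \cite{Ma} and Kechris and Woodin \cite{KW}, in the local form given by Wilson \cite{W}; we include short proofs.

Section~\ref{gaps} defines gaps and weak mice. Section~\ref{convergent} studies convergent sequences of reals, and Section~\ref{limits} proves the iterability lemma. Section~\ref{complexity} proves the results above and ends with the scale table that answers Question (Q).

\subsection{Preliminaries and notation}

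We work in $\mathrm{ZF}+\DC_\R$ and follow \cite{Mo} for descriptive set theory. A \emph{section} of a relation on $\R$ is obtained by fixing some arguments. A \emph{self-justifying system} is a countable family of relations on $\R$, closed under complements, in which each member has a scale whose prewellorderings all belong to the family. ``Eventually'' means ``for all but finitely many $m$.''

Premice are those of \cite{MS,O}, built over a set of reals as in \cite{SK}; see also \cite[\S2]{ST}. Inside a premouse, $\R$ denotes its own reals, and these are put into all hulls. Extenders are complete for sequences indexed by $\R\times\gamma$, for $\gamma$ below the critical point. A \emph{cardinal} is an infinite ordinal $\lambda$ that is not an image of $\R\times\gamma$ for any $\gamma<\lambda$. The least one is $\Theta$, and critical points of total extenders exceed it.

We write $\N\pins\M$ for proper initial segments, $\M\|\gamma$ for the passive level of height $\gamma$, and $o(\M)$ for the ordinal height. The structure $\C(\M)$ is $\M$ with its usual constants, squashed if $\M$ has type~3. The class $\bS{j}(\M)$ consists of the relations on $\R$ that are $\Sigma_j$ over $\C(\M)$ in parameters. Countable iterability means that every countable premouse which embeds elementarily in $\M$ is $(\omega_1+1)$--iterable.

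Let $\M$ be $k$--sound with $\rho_k(\M)$ above the reals. Its $k$th reduct (master code structure) is denoted by $Q=\M^k$, with $\M^0=\C(\M)$. It is amenable. We allow rudimentary functions in $\Sigma_0$ formulae. We use the following standard facts from the references above.

\begin{itemize}
\item[(F1)] $Q$ is the increasing union of transitive sets $S_\gamma$, $\gamma<o(Q)$, and there are surjections $e_\gamma\colon[\gamma]^{<\omega}\times\R\to S_\gamma$ in $Q$. The map $\gamma\mapsto\langle(S_\xi,e_\xi):\xi\le\gamma\rangle$ is total and uniformly $\Sigma_1$ over $Q$.

\item[(F2)] There is a surjection $d\colon Q\to\C(\M)$, the identity if $k=0$, with the following property. Statements about $d(b_1),\dots,d(b_l)$ and $p_1,\dots,p_k$ which are $\Sigma_k$ over $\C(\M)$, or $\Sigma_1$ over a lower reduct, translate uniformly into $\Sigma_0$ statements about $b_1,\dots,b_l$ over $Q$. Likewise $\Sigma_{k+1}$ and $\mathrm{r}\Sigma_{k+1}$ statements translate into $\Sigma_1$ statements, and $\bS{k+1}(\M)=\bS{1}(Q)$. We call $\C(\M)$ the \emph{decoding} of $Q$.

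\item[(F3)] $\Ult_k(\M,E)$ is the decoding of the $\Sigma_0$ ultrapower of $Q$. For $l\ge k$, \L o\'s's theorem holds in $\Ult_l(\M,E)$ for functions in $Q$ and $\Sigma_0$ formulae of the $k$th reduct.

\item[(F4)] (Downward extension.) Let $X\subseteq Q$ contain codes for generalized solidity witnesses for $p_1,\dots,p_k$. Let $b\mapsto\bar b$ map $X$ into a structure $\bar Q$ and preserve $\Sigma_1$ and $\Pi_1$ formulae. Assume that each element of $\bar Q$ belongs to some $\bar b$. If $k=0$ and $\M$ is active with critical point $\mu$, assume also that $\mu^+\in X$ and that the image of $X\cap\mu^+$ is cofinal in the image of $\mu^+$. Suppose that the decoding of $\bar Q$ is wellfounded and, in the type~3 case, that so is the ultrapower which unsquashes it. Then $\bar Q\cong\N^k$ for a $k$--sound premouse $\N$ of the same type as $\M$.

\item[(F5)] If $Q$ is the $\Sigma_1$ hull of $\R\cup\{q\}$, where $q$ is a finite set of ordinals with generalized solidity witnesses in $Q$, then $\M$ is sound, $\rho_{k+1}(\M)=\R$ and $p_{k+1}(\M)=q$. Being such a witness is $\Pi_1$ over $Q$.

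\item[(F6)] (Comparison.) Of two countable, sound, $(\omega_1+1)$--iterable premice over the same reals, both projecting to those reals, one is an initial segment of the other.
\end{itemize}

Fact (F4) is the downward extension lemma for weak embeddings, stated in first-order form. The embedding in that lemma serves only to give wellfoundedness and to pull back $\Pi_1$ statements and the Q-- and P--formulae of \cite[\S\S2--3]{MS}. The hypotheses on $X$ pull back the same statements.

\section{$\Sigma_1$--gaps and weak mice}\label{gaps}

In the next definition, formulae do not mention the top extender.

\begin{definition}
Let $\M$ be an $\R$--mouse. For $\N\ins\M$, write $\N\prec_1^\R\M$ if the two satisfy the same $\Sigma_1$ statements about reals. The least such $\N$ is the \emph{beginning of the gap} of $\M$. If it is $\M$ itself, then $\M$ \emph{begins a gap}. We call $\M$ \emph{collectible} if every statement $(\forall x\in\R)\varphi(x,z)$ true in $\M$, with $\varphi$ a $\Sigma_1$ formula and $z\in\R$, is true in some $\N\pins\M$.
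\end{definition}

If $\M$ begins a gap, then $\M$ is passive, $n(\M)=1$, and each element of $\M$ is $\Sigma_1$ definable from a real \cite[\S4]{SK}. If it is also collectible, then it clearly has limit length. If $\M$ does not begin a gap, then the beginning of its gap is collectible, because ``some proper initial segment satisfies $(\forall x\in\R)\varphi(x,z)$'' is a $\Sigma_1$ statement.

\begin{definition}\label{weak}
Let $\M$ be a sound premouse projecting to its reals, and let $n=n(\M)$ be least with $\rho_n(\M)=\R$. For a real $w$, let $t_w(\M)$ be the $\Sigma_1$ theory of $(p_n(\M),w)$ in $\M^{n-1}$. We call $\M$ \emph{weak} if for some $w$ there is no $\N\pins\M$ with $n(\N)=n$ and $t_w(\N)=t_w(\M)$.
\end{definition}

If $w$ witnesses weakness, then so does every $w'\ge_T w$.

\begin{remark}
In \cite{SL,SK,C3}, weakness is the existence of some $b$ whose $\Sigma_n\cup\Pi_n$ type is not realized in a proper initial segment. This implies Definition~\ref{weak}. Indeed, by soundness $b=d(c)$ for some $c$ which is $\Sigma_1$ definable over $\M^{n-1}$ from $p_n$ and a real $w$. If $t_w(\N)=t_w(\M)$, then by (F2) the same definition gives an element of $\N$ with the type of $b$. So Theorem~\ref{main} applies at the end of every weak gap in the usual sense.
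\end{remark}

\section{Convergent sequences of reals}\label{convergent}

In this section $\A$ is a countable family of relations on $\R$. We assume that it contains the recursive relations and is closed under Boolean operations, recursive substitutions and real quantifiers. We also assume that all sections of its members are determined.

\begin{definition}
A sequence $\langle\vec x_m:m<\omega\rangle$ in $\R^l$ is \emph{convergent} if, for each prewellordering of $\R^l$ in $\A$, the $\vec x_m$ eventually lie in a single equivalence class.
\end{definition}

Along a convergent sequence, each relation in $\A$ has an eventually constant truth value, and each coordinate has a limit in Baire space. Two coordinates with the same limit are eventually equal: use the norm giving the first place at which they differ, with value $\omega$ if there is none.

\begin{lemma}\label{extend}
Let $\langle\vec x_m\rangle$ be convergent.
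\begin{enumerate}
\item If $A\in\A$ and eventually $\exists y\,A(\vec x_m,y)$, then there are $y_m$ such that $\langle\vec x_m,y_m\rangle$ is convergent and eventually $A(\vec x_m,y_m)$.
\item For every real $y$ there are $y_m\to y$ such that $\langle\vec x_m,y_m\rangle$ is convergent.
\end{enumerate}
\end{lemma}

\begin{proof}
List the prewellorderings of $\R^{l+1}$ in $\A$, and let $\le_i$ be the lexicographic combination of the first $i+1$ of them. It suffices to make $(\vec x_m,y_m)$ eventually constant in each $\le_i$.

(1) Begin the list with the prewellordering that puts $A$ before its complement. Choose $y_m$ so that $(\vec x_m,y_m)$ is $\le_m$--least among the pairs $(\vec x_m,y)$. It is then $\le_i$--least for every $i\le m$. Comparing tuples $\vec x$ by the $\le_i$--least value of $(\vec x,y)$ is a prewellordering in $\A$, so these least values are eventually constant.

(2) Let $s\in\omega^i$. In the game $G_s(\vec x,\vec x')$, players I and II alternately play the digits of reals $z$ and $z'$ respectively, and II wins if $(\vec x,s{}^\frown z)\le_i(\vec x',s{}^\frown z')$. Put $\vec x\le^s\vec x'$ if II has a winning strategy. This relation is in $\A$, and it is a prewellordering by the proof of the First Periodicity Theorem \cite[6B.1]{Mo}. That proof uses only $\DC_\R$ and the determinacy of these games.

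Choose $m_0<m_1<\cdots$ such that the $\vec x_m$ with $m\ge m_i$ are all $\le^{y\rest i}$--equivalent. For $m_i\le m<m_{i+1}$, choose a winning strategy $\tau_m$ for II in $G_{y\rest i}(\vec x_{m+1},\vec x_m)$. There are reals $y_m$, for $m\ge m_0$, such that whenever $m_i\le m<m_{i+1}$, the real $y_m$ extends $y\rest i$ and its remaining digits are the response of $\tau_m$ to the remaining digits of $y_{m+1}$. To see this, note that $y_m\rest j=y\rest j$ is prescribed for $m\ge m_j$, while for smaller $m$ the strategy computes $y_m\rest j$ from $y_{m+1}\rest j$.

Thus $y_m\to y$. Since later orderings refine earlier ones,
\[(\vec x_{m+1},y_{m+1})\le_i(\vec x_m,y_m)\quad\text{for all }m\ge m_i.\]
By wellfoundedness the sequence is eventually constant in $\le_i$.
\end{proof}

\begin{lemma}\label{henkin}
Let $\mathfrak M$ be a structure for a countable language which includes $\R$ and is a surjective image of $\R$. Let $\langle x_m\rangle$ be convergent with limit $x$. Then any finite subset of $\mathfrak M$ is contained in a countable $Y\prec\mathfrak M$ for which, with $\bar\R=\R\cap Y$, there is an assignment $y\mapsto\langle y[m]:m<\omega\rangle$ on $\bar\R$ satisfying the following.
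\begin{enumerate}
\item Each $y[m]$ is in $\bar\R$, and $y[m]\to y$. Also $x\in\bar\R$ and $x[m]=x_m$.
\item For each tuple $\vec y$ from $\bar\R$, the sequence $\langle\vec y[m]\rangle$ is convergent.
\item If $A\in\A$ and eventually $\exists z\,A(\vec y[m],z)$, then for some $z\in\bar\R$, eventually $A(\vec y[m],z[m])$.
\end{enumerate}
\end{lemma}

\begin{proof}
Starting with $\langle x_m\rangle$, build a list of sequences such that each finite part of the list is jointly convergent. At each stage also choose a countable elementary substructure containing the previous one, the given finite set, and all terms and limits of the sequences listed so far. There are countably many tasks: to supply witnesses as in (3), and to make each real of these substructures the limit of a listed sequence. Lemma~\ref{extend} performs any one task, so by bookkeeping and $\DC_\R$ we can perform them all. Let $Y$ be the union of the substructures. Listed sequences with the same limit are eventually equal, so we may assign to $y$ the first one with limit $y$.
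\end{proof}

\section{Limit embeddings preserve iterability}\label{limits}

The model we build will not come with an embedding into a mouse. It will come with a sequence of approximate embeddings which stabilizes on the ordinals, though not on the reals. We show that this suffices for copying iteration trees.

\begin{definition}
Let $\M$ and $\cP$ be $k$--sound premice over reals, of the same type, with $\rho_k$ above the reals in both. A \emph{limit $k$--embedding} $\sigma\colon\M\to\cP$ assigns to each $b\in\M^k$ a sequence $\langle b[m]\rangle$ in $\cP^k$, given up to finitely many terms, such that:
\begin{itemize}
\item[(E1)] if $\varphi$ is $\Sigma_0$ and $\M^k\models\varphi(\vec b)$, then eventually $\cP^k\models\varphi(\vec b[m])$;
\item[(E2)] if $d(b)=\xi$ is an ordinal, then $d(b[m])$ is eventually constant, with value denoted by $\sigma(\xi)$;
\item[(E3)] if $\xi$ is a cardinal of $\C(\M)$, then $\sigma(\xi)$ is a cardinal of $\cP$.
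\end{itemize}
\end{definition}

Equations between limit embeddings are understood to hold eventually, at each argument. By (E1), $\Sigma_1$ statements over $\M^k$ transfer upward. By (F2), setting $d(b)[m]=d(b[m])$ extends $\sigma$ to $\C(\M)$, and the extension is a limit $j$--embedding for each $j\le k$. A level $\M|\gamma\in\C(\M)$ is sent eventually to the fixed level $\cP|\sigma(\gamma)$, with every first-order statement preserved.

For $k\ge1$, condition (E3) follows from (E1) and (E2). For $k=0$, acceptability shows that (E3) follows from
\begin{equation}\tag{$*$}
\text{each cardinal of $\C(\M)$ is at most some $\mu$ such that $\sigma(\mu)$ is a cardinal.}
\end{equation}
When all the sequences are constant, we have a $k$--lifting, cardinal preserving embedding in the sense of \cite[\S2]{Sch1}.

\begin{lemma}[Shift Lemma]\label{shift}
Let $\sigma\colon\M\to\cP$ be a limit $k$--embedding. Let $\psi\colon\M'\to\cP'$ be a limit $0$--embedding between active premice with top extenders $E$ and $F$. Suppose that $\kappa=\mathrm{crit}(E)<\rho_k(\M)$, that $\M\|(\kappa^+)^\M=\M'\|(\kappa^+)^{\M'}$, and that $\sigma$ and $\psi$ agree on this level. Suppose that $l\ge k$ and that $\Ult_l(\cP,F)$ is defined and wellfounded. Then $\Ult_k(\M,E)$ is wellfounded, and
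\[[a,f][m]=[\psi(a),f[m]]\qquad(f\in\M^k)\]
defines a limit $k$--embedding $\tau\colon\Ult_k(\M,E)\to\Ult_l(\cP,F)$. Moreover $\tau\circ i_E=i_F\circ\sigma$, and $\tau$ agrees with $\psi$ on $\C(\M')$.
\end{lemma}

\begin{proof}
For $B\subseteq[\kappa]^{|a|}$ in $\M$, the statement $B\in E_a$ is $\Sigma_1$ over $\C(\M')$. So it implies that eventually $B[m]\in F_{\psi(a)}$. If $B=\{u:\M^k\models\varphi(\vec f(u))\}$ with $\varphi$ a $\Sigma_0$ formula, then eventually $B[m]=\{u:\cP^k\models\varphi(\vec f[m](u))\}$. By (F3), $\tau$ is well defined and satisfies (E1). Commutativity is immediate. Agreement holds because, for $b\in\C(\M')$ and $f\in\M'\|\kappa^+$, the statement $b=[a,f]$ is $\Sigma_1$ over $\C(\M')$.

The main point is (E2). Suppose that $d([a,f])$ is an ordinal. By (F1), write $f=e_\gamma(s,x)$ with $s$ a finite set of ordinals and $x$ a real. For a real $y$ and $u\in[\kappa]^{|a|}$, let
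\[v(y,u)=d\bigl(e_\gamma(s,y)(u)\bigr)\]
if this is defined and is an ordinal, and let $v(y,u)=0$ otherwise. Let $W_u$ be the prewellordering of the reals given by $v(y,u)\le v(y',u)$. By (F2) and amenability, $W=\langle W_u\rangle_u$ belongs to $\M^k$, and it is $\Sigma_0$ definable from $e_\gamma$, $s$ and $\kappa$. These parameters are determined by ordinals. Hence $W[m]$ is eventually the fixed object $W'$ obtained in $\cP$ in the same way from $\sigma(\gamma)$, $\sigma(s)$ and $\sigma(\kappa)$. Let $v'$ be the corresponding function.

The rank function of each $W_u$ lies in $\M\|\kappa$ and has values below $\Theta^\M<\kappa$, and the sequence of these rank functions is in $\M^k$. By the completeness of $E$, there are $\zeta<\kappa$ and $B\in E_a$ such that, for all $u\in B$, the real $x$ has rank $\zeta$ in $W_u$ and $d(f(u))=v(x,u)$. This is a $\Sigma_1$ statement. So eventually, for all $u\in B[m]$, the real $x[m]$ has rank $\sigma(\zeta)$ in $W'_u$ and $d(f[m](u))=v'(x[m],u)$.

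For large $m$ and $m'$, it follows that
\[d(f[m](u))=d(f[m'](u))\quad\text{for all }u\in B[m]\cap B[m'].\]
This intersection is in $F_{\psi(a)}$. Therefore $d([\psi(a),f[m]])=d([\psi(a),f[m']])$, which proves (E2).

The ordinals of the ultrapower now map into the ordinals in an order preserving way, so the ultrapower is wellfounded. Notice that so far we have used neither (E3) nor the fact that $\C(\M')$ can be unsquashed. Thus, if $\M$ has type~3, a second application of the argument shows that the ultrapower can be unsquashed.

Finally we check $(*)$ when $k=0$. The map $i_E$ is cofinal, so each cardinal $\lambda$ of the ultrapower is at most $i_E(\gamma)$ for some $\gamma\ge\kappa$. If $\mu$ is the cardinality of $\gamma$ in $\M$, then $\lambda\le i_E(\mu)$, and $\tau(i_E(\mu))=i_F(\sigma(\mu))$ is a cardinal.
\end{proof}

\begin{theorem}\label{copy}
If there is a limit $k$--embedding $\sigma\colon\N\to\cP$ and $\cP$ is $(k,\omega_1+1)$--iterable, then $\N$ is $(k,\omega_1+1)$--iterable.
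\end{theorem}

\begin{proof}
We run the copying construction of \cite[\S4.1]{O} and \cite[\S2]{Sch1} with Lemma~\ref{shift} as its Shift Lemma. Its bookkeeping concerns only ordinals and the levels and extenders which they index, and on these a limit embedding is an actual map. Here are the steps.

Fix a strategy for $\cP$. Given a $k$--maximal tree $\T$ on $\N$, with models $\M_\alpha$ and extenders $E_\alpha$, we build a $k$--maximal tree $\U$ on $\cP$ by that strategy, with models $\cP_\alpha$ and extenders $F_\alpha$. We maintain $\deg^\T(\alpha)\le\deg^\U(\alpha)$ and limit $\deg^\T(\alpha)$--embeddings $\sigma_\alpha\colon\M_\alpha\to\cP_\alpha$. These commute with the iteration maps. For $\beta<\alpha$, the map $\sigma_\alpha$ agrees below $\lh(E_\beta)$ with the map used to lift $E_\beta$.

\smallskip\noindent{\sc Lifting $E_\alpha$.} If $E_\alpha$ is indexed in $\C(\M_\alpha)$, let $F_\alpha$ be indexed at $\sigma_\alpha(\lh(E_\alpha))$. If $E_\alpha$ is the top extender and has type 1 or 2, let $F_\alpha$ be the top extender of $\cP_\alpha$.

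Otherwise $\M_\alpha$ has type~3, and we make the usual corrections (see \cite[pp.~1624--1625]{O} and \cite{Sch2}). Let $\nu$ and $\nu'$ be the natural lengths of the top extenders of $\M_\alpha$ and $\cP_\alpha$, and let $\mu$ be the critical point of the first. Lemma~\ref{shift}, applied to $\M_\alpha\|\mu^+$ and these extenders, extends $\sigma_\alpha$ to a map $\sigma_\alpha^+$ defined on all of $\M_\alpha$.
\begin{itemize}
\item Suppose that $E_\alpha$ is the top extender. If $\sigma_\alpha^+(\nu)\ge\nu'$, let $F_\alpha$ be the top extender of $\cP_\alpha$. If not, let $F_\alpha$ be its initial segment of natural length $\sigma^+_\alpha(\nu)$. As that ordinal is a cardinal, the initial segment condition puts $F_\alpha$ on the sequence.
\item Suppose that $\nu<\lh(E_\alpha)<o(\M_\alpha)$. Let $F_\alpha$ be indexed at $\sigma_\alpha^+(\lh(E_\alpha))$. If $\sigma_\alpha^+(\nu)>\nu'$, then $\U$ first uses the top extender of $\cP_\alpha$ in an extra step, and $F_\alpha$ is taken from the resulting extra model.
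\end{itemize}
In every case we have a limit $0$--embedding $\psi$ from $\M_\alpha|\lh(E_\alpha)$ to the level whose top extender is $F_\alpha$.

\smallskip\noindent{\sc Successor step.} Let $\kappa=\mathrm{crit}(E_\alpha)$, and let $\beta$ be least with $\kappa<\nu(E_\beta)$. By agreement, $F_\alpha$ is applied to $\cP_\beta$. The only exception occurs when there was an extra step at $\beta$ and $\kappa\ge o(\C(\M_\beta))$. In that case $F_\alpha$ is applied to the extra model, and both trees drop.

If $\T$ does not drop in model, then by (E3) neither does $\U$. Also, for $j\le\deg^\T(\beta)$, the inequality $\kappa<\rho_j(\M_\beta)$ implies $\psi(\kappa)<\rho_j(\cP_\beta)$. So the inequality between degrees persists. If $\T$ drops to a level $\M^*\pins\M_\beta$, then $\U$ drops to its image, with the same degree, because all first-order properties of $\M^*$ are preserved. In either case Lemma~\ref{shift} shows that $\M_{\alpha+1}$ is wellfounded, and it provides $\sigma_{\alpha+1}$ with the required agreement.

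\smallskip\noindent{\sc Limit step.} At a limit $\lambda\le\omega_1$ the strategy chooses a cofinal branch of $\U$. A tail of it has no drops, and hence no extra models. This tail determines a cofinal branch of $\T$, along which the degree is eventually constant. For large $\alpha$ on the branch, put
\[\bigl(i^\T_{\alpha\lambda}(b)\bigr)[m]=i^\U_{\alpha\lambda}(b[m]).\]
Conditions (E1)--(E3) are inherited from the maps $\sigma_\alpha$. In particular $\sigma_\lambda$ is an order preserving map on ordinals, so $\M_\lambda$ is wellfounded. Choosing these branches gives an iteration strategy for $\N$.
\end{proof}

\section{Complexity of scales in a mouse over $\R$}\label{complexity}

\subsection{Scales over a weak mouse}

Let $\M$ be a weak $\R$--mouse satisfying $\AD$. Put $n(\M)=k+1$, $Q=\M^k$ and $p=p_{k+1}(\M)$. For a real $w$, let $X_w$ be the countable set of elements of $Q$ which are $\Sigma_1$ definable over $Q$ from $p$ and $w$.

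Call $w$ \emph{large} if it witnesses weakness and $X_w$ contains both the parameters required in (F4) and generalized solidity witnesses for $p$. By soundness each element of $Q$ lies in some $X_w$. So all reals in some Turing cone are large.

Fix a large $w$, let $X=X_w$, and let $\A$ be the family of relations on $\R$ that belong to $X$. By amenability, every relation on $\R$ which is $\Sigma_0$ over $Q$ in parameters from $X$ is in $\A$. Since $\A\subseteq\M$, the assumptions of Section~\ref{convergent} hold.

\begin{theorem}\label{sjs}
With this notation:
\begin{enumerate}
\item every element of $Q$ has the form $g(\vec y)$, where $g\in X$ is a function on some $\R^l$;
\item if $\langle x_m\rangle$ is convergent with limit $x$, and $\le$ is a prewellordering of $\R$ in $\A$, then eventually $x\le x_m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $c\in Q$ and a convergent sequence $\langle x_m\rangle$ with limit $x$. Apply Lemma~\ref{henkin} to $\C(\M)$ to obtain $Y$, $\bar\R$ and the sequences $y[m]$, with $c,w\in Y$. Then $X\subseteq Y$. Let $\cP$ be the premouse over $\bar\R$ obtained by collapsing $Y$. It is sound and $(\omega_1+1)$--iterable. By elementarity, $t_w(\cP)=t_w(\M)$ and $w$ witnesses that $\cP$ is weak.

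A \emph{term} is a pair $b=(g,\vec y)$, where $g\in X$ is a function on some $\R^l$ and $\vec y\in\bar\R^l$. Put $b[m]=g(\vec y[m])$, an element of $Q\cap Y$. For terms $\vec b$ and a $\Sigma_0$ formula $\varphi$, the truth value of $\varphi(\vec b[m])$ in $Q$ is given by a relation in $\A$. So it is eventually constant. Let $\bar Q$ be the structure of terms, with equality and the other atomic relations given by their eventual values. For $a\in X$, let $\bar a$ be the term given by the constant function with value $a$.

\begin{claim}\label{los}
For $\Sigma_0$ formulae $\varphi$, we have $\bar Q\models\varphi(\vec b)$ if and only if eventually $Q\models\varphi(\vec b[m])$.
\end{claim}

\begin{proof}[Proof of Claim]
Only the bounded existential step needs attention. We may assume that all terms use the same $\vec y$. Suppose that eventually
\[Q\models(\exists v\in g(\vec y[m]))\,\varphi(v,\vec h(\vec y[m])).\]
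The least $\gamma$ with $\ran(g)\subseteq S_\gamma$ is in $X$. For $\vec z\in\R^l$, let $s(\vec z)$ be the least $s\in[\gamma]^{<\omega}$ such that, for some real $z$, the set $e_\gamma(s,z)$ is a witness to $(\exists v\in g(\vec z))\varphi(v,\vec h(\vec z))$. Put $s(\vec z)=\emptyset$ if there is none. The function $g'(\vec z,z)=e_\gamma(s(\vec z),z)$ is in $X$. By Lemma~\ref{henkin}(3) there is $z\in\bar\R$ such that $g'(\vec y[m],z[m])$ is eventually a witness.
\end{proof}

\begin{claim}\label{transfer}
The map $a\mapsto\bar a$ satisfies the preservation and cofinality hypotheses of \textup{(F4)}.
\end{claim}

\begin{proof}[Proof of Claim]
If a $\Sigma_1$ statement about members of $X$ holds in $Q$, then the first $S_\gamma$ containing a witness is in $X$. By Claim~\ref{los} the statement holds in $\bar Q$. Conversely, a witness in $\bar Q$ yields witnesses in $Q$. The term $(g,\vec y)$ belongs to $\overline{\ran(g)}$. Finally, suppose that $k=0$ and $\M$ is active with critical point $\mu$. In $\M$ there is no cofinal map from $\R$ into $\mu^+$. So $\sup(\ran(g)\cap\mu^+)$ is a member of $X\cap\mu^+$, for each $g$.
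\end{proof}

\begin{claim}\label{model}
$\bar Q$ is isomorphic to $\N^k$ for a $k$--sound premouse $\N$ over $\bar\R$. The assignment $b\mapsto\langle b[m]\rangle$, followed by the collapse of $Y$, is a limit $k$--embedding $\sigma\colon\N\to\cP$.
\end{claim}

\begin{proof}[Proof of Claim]
Claim~\ref{los} gives (E1). For (E2), let $b=(g,\vec y)$. Prewellorder $\R^l$ by the value of $d(g(\vec z))$, counting non-ordinals as $0$. By (F2) this prewellordering is in $\A$. So if $d(b[m])$ is eventually an ordinal, it is eventually constant.

It follows that the decoding of $\bar Q$ is wellfounded. In the type~3 case, the proof of Lemma~\ref{shift} shows that the ultrapower needed to unsquash it is wellfounded as well. Now (F4) gives $\N$, and we identify $\bar Q$ with $\N^k$.

Each $y\in\bar\R$ is represented by the term $(\mathrm{id},y)$, since $y[m]\to y$. By Lemma~\ref{henkin}(3), every term which is a real of $\bar Q$ equals one of these. So the reals of $\N$ are exactly $\bar\R$.

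It remains to check $(*)$ when $k=0$. Let $\lambda$ be a cardinal of $\bar Q$, and take $\gamma\in X$ with $\lambda\le\bar\gamma$. Let $\mu$ be the least ordinal \emph{in $X$} such that $Q$ contains a surjection from $\R\times\mu$ onto $\gamma$. No smaller ordinal has this property. Otherwise, take the first $S_\xi$ containing such a surjection for an ordinal below $\mu$; the least ordinal that works there would be in $X$. By Claim~\ref{transfer}, $\bar\gamma$ is an image of $\bar\R\times\bar\mu$ in $\bar Q$, so $\lambda\le\bar\mu$. Hence $\mu$ is infinite, and by minimality it is a cardinal of $Q$. Its collapse is $\sigma(\bar\mu)$, as required.
\end{proof}

\begin{claim}\label{equal}
$\N=\cP$, and $\bar a$ is the collapse of $a$ for every $a\in X$.
\end{claim}

\begin{proof}[Proof of Claim]
By Claim~\ref{transfer}, each $\bar a$ is defined over $\bar Q$ from $\bar p$ and $\bar w=w$ by the $\Sigma_1$ formula that defines $a$ over $Q$. The term $(g,\vec y)$ equals $\bar g(\vec y)$. So $\bar Q$ is the $\Sigma_1$ hull of $\bar\R\cup\{\bar p\}$. The generalized solidity witnesses for $p$ give such witnesses for $\bar p$. By (F5), $\N$ is sound, $n(\N)=k+1$ and $p_{k+1}(\N)=\bar p$. Thus
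\[t_w(\N)=t_w(\M)=t_w(\cP).\]

By Theorem~\ref{copy}, $\N$ is iterable, so (F6) applies to $\N$ and $\cP$. We cannot have $\N\pins\cP$, since $w$ witnesses that $\cP$ is weak. If $\cP\pins\N$, then $\cP\in\C(\N)$, because $\cP$ projects to the reals. This is impossible, since $\sigma$ maps the ordinals of $\C(\N)$ into those of $\cP$ and preserves their order. So $\N=\cP$. Finally, $\bar a$ and the collapse of $a$ satisfy the same definition in $\cP^k$.
\end{proof}

By Claim~\ref{equal}, the collapse of $c$ has the form $\bar g(\vec y)$. So $c=g(\vec y)$, which proves (1).

For (2), Claims~\ref{los} and~\ref{equal} show that for $y,y'\in\bar\R$,
\[y\le y'\iff\text{eventually }y[m]\le y'[m].\]
For each $y\in\bar\R$, choose $e(y)\in\bar\R$ in the eventual $\le$--class of the $y[m]$. Then $y<y'$ implies $e(y)<e(y')$. If $e(x)<x$, we would have an infinite descending sequence $x>e(x)>e(e(x))>\cdots$. Therefore $x\le e(x)$, which is (2).
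\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $A\in\bS{k+1}(\M)$. Choose a large $w$ and a $\Sigma_0$ formula $\varphi$ such that
\[x\in A\iff Q\models\exists v\,\varphi(v,x,p,w).\]
Let $\le_j$, $j<\omega$, list the prewellorderings of $\R$ in $\A$, and let $\psi_j$ be their rank functions.

The $\psi_j$ restrict to a scale on each $B\subseteq\R$ in $\A$. Indeed, suppose that $x_m\in B$, that $x_m\to x$, and that each $\psi_j(x_m)$ is eventually constant. Then $\langle x_m\rangle$ is convergent. Theorem~\ref{sjs}(2) gives $\psi_j(x)\le\lim_m\psi_j(x_m)$ for all $j$. Applied to the prewellordering that puts $B$ before its complement, it also gives $x\in B$. Coding tuples by reals, we see that $\A$ is a self-justifying system.

Let $g_i$ list the functions in $X$ whose domain is a power of $\R$. Let $A_i$ be the set of $x$ for which $i$ is least such that $Q\models(\exists v\in\ran(g_i))\varphi(v,x,p,w)$. Each $A_i$ is in $\A$. By Theorem~\ref{sjs}(1), $A$ is the disjoint union of the $A_i$. For $x\in A_i$ put
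\[\phi_j(x)=\langle i,\psi_j(x)\rangle,\]
with pairs ordered lexicographically. By the preceding paragraph, $\langle\phi_j\rangle$ is a scale on $A$.

The maps $i\mapsto\langle A_0,\dots,A_i\rangle$ and $j\mapsto{\le_j}$ are total functions into $Q$. They are $\Sigma_1$ over $Q$ in $p$, $w$ and a real listing the relevant definitions. The relation ``$x\in A$, and either $y\notin A$ or $\phi_j(x)\le\phi_j(y)$'' is equivalent to
\[\exists i\,\bigl[x\in A_i\wedge y\notin\textstyle\bigcup_{i'<i}A_{i'}\wedge(y\in A_i\to x\le_j y)\bigr].\]
So it is $\bS{1}(Q)$ as a relation of $x$, $y$ and $j$, and the same holds for its strict version. Hence the scale is $\bS{k+1}(\M)$.
\end{proof}

\subsection{Levels with no new scales}

The arguments in this subsection are those of \cite{Ma,KW,W}. Let $\M$ be an $\R$--mouse satisfying $\AD$ whose gap has a collectible beginning $\M'$. We allow $\M'=\M$.

For $\N\pins\M'$, let $\D_\N$ consist of the relations on $\R$ that are definable from ordinals over an initial segment of $\N$. Let $\D$ be the union of the $\D_\N$, with its natural wellordering. Let $\E$, the \emph{envelope}, consist of the relations which, on each countable set of reals, agree with some member of $\D$.

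\begin{lemma}\label{envelope}
$\E$ is closed under Boolean operations, recursive substitutions and real quantifiers. All sections of its members are determined.
\end{lemma}

\begin{proof}
The first two closure properties are clear. Let $A\in\E$, let $C_0$ be a countable set of tuples, and let $b_0=C_0\cap\exists^\R A$. We find a member of $\D$ which meets $C_0$ in $b_0$.

For $D\in\D$ and $t\in\R$, put $D^t=\{\vec x:(\exists y\le_T t)D(\vec x,y)\}$. Call a real $z$ coding a pair $(C,b)$ of countable sets \emph{$\N$--good} if, for a cone of $t$, some $D\in\D_\N$ has $D^t\cap C=b$. For a cone of $t$, any $D$ that agrees with $A$ on the reals recursive in $t$ has $D^t\cap C_0=b_0$. By collectibility, a code $z_0$ for $(C_0,b_0)$ is $\N$--good for some $\N$. Fix the least such $\N$.

For good $z$, let $D(z,t)$ be the least suitable $D$. Put $z\preceq z'$ if $D(z,t)\le D(z',t)$ on a cone. By Turing determinacy in $\M'$, this is a prewellordering in $\M'$. By induction on $z$, using collectibility, its rank function up to $z$ is in $\M'$. Consider the set of $\vec x$ such that $\vec x\in D(z,t)^t$ on a cone. It depends only on $\N$ and the rank of $z$, so it is in $\D$. For $z=z_0$ it meets $C_0$ in $b_0$.

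Now suppose that a section $A_r$ of some $A\in\E$ is undetermined. By $\DC_\R$, each real $t$ lies in a countable Turing ideal $I$ in which $A_r$ is undetermined; that is, no strategy in $I$ wins against all plays in $I$. So $D_r$ is undetermined in $I$ for some $D\in\D$. By collectibility, $D$ can always be found in one fixed $\D_\N$. Let $D(t)$ be the least $D\in\D_\N$ such that $D_r$ is undetermined in some countable Turing ideal containing $t$.

Consider the game in which I plays $x,a$, II plays $y,b$, and I wins if $x*y\in D(x\oplus a\oplus y\oplus b)_r$. Its payoff is in $\M'$, so one player has a winning strategy $\tau$. Let $I\ni\tau$ be an ideal in which $D(\tau)_r$ is undetermined. For $t\in I$ with $t\ge_T\tau$ we have $D(t)=D(\tau)$. Letting the opponent play $\tau$ as the auxiliary real, we obtain a strategy in $I$ that wins $D(\tau)_r$ against all plays in $I$. This is a contradiction.
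\end{proof}

\begin{lemma}\label{nounif}
There is a $\Pi_1(\M')$ set $B\subseteq\R^2$ which is not uniformized by any section of a member of $\E$.
\end{lemma}

\begin{proof}
Put $(x,y)\in B$ if $y$ is not definable from $x$ and ordinals over any $\N\pins\M'$. Each $B_x$ is nonempty, since otherwise collectibility would put a wellordering of $\R$ in $\M'$. Suppose that $G\in\E$ and that $G_r$ uniformizes $B$. By Lemma~\ref{envelope}, the relation $\exists y\,(G(x,x,y)\wedge y(i)=j)$ is in $\E$. So it agrees with a member of $\D$ on $\{r\}\times\omega^2$. Then the $y$ with $G(r,r,y)$ is definable from $r$ and ordinals over some $\N\pins\M'$, although $(r,y)\in B$.
\end{proof}

\begin{lemma}\label{sections}
If $\M\ne\M'$, then every relation on $\R$ in $\M$ is a section of a member of $\E$. If $\M=\M'$, or if $\M$ is not weak, then the same holds for every relation on $\R$ definable over $\M$.
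\end{lemma}

\begin{proof}
Suppose that $\M\ne\M'$ and that $A$ is definable from ordinals over some $\N\pins\M$. The existence of such a relation with a prescribed trace on a countable set is a $\Sigma_1$ statement about a real, so it reflects to $\M'$. Thus $A\in\E$. This proves the first assertion, and also the second when $\M$ does not project to $\R$.

Otherwise let $n=n(\M)$. Take $p=p_n(\M)$, which is empty if $\M=\M'$. By soundness, every relation on $\R$ definable over $\M$ is a section of one obtained, by Boolean operations and real quantifiers, from relations that are $\Sigma_1$ over $\M^{n-1}$ in $p$. By Lemma~\ref{envelope}, it suffices to put each such $\Sigma_1$ relation $A$ in $\E$.

Let $w$ code a countable set $C$ of tuples. If $\M=\M'$, collectibility gives a proper initial segment in which all members of $A\cap C$ are verified. If $\M\ne\M'$ and $\M$ is not weak, take $\N\pins\M$ with $n(\N)=n$ and $t_w(\N)=t_w(\M)$. In either case the definition of $A$, interpreted in the smaller model, gives a member of $\E$ which agrees with $A$ on $C$. Hence $A\in\E$.
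\end{proof}

A scale on $B$ yields a uniformization of $B$ by leftmost branches, and this uniformization is projective in the scale. So the last two lemmas give the following.

\begin{corollary}\label{noscale}
If $\M\ne\M'$, then $B\in\M$ and $B$ has no scale in $\M$. If $\M=\M'$, or if $\M$ is not weak, then $B$ has no scale definable over $\M$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Theorem~\ref{main} shows that (1) implies (2). Every set of reals in $\M$ is $\bS{1}(\M)$, so (2) implies (3). Corollary~\ref{noscale} shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{firstfailure}]
If $\M$ neither begins a gap nor is weak, then Lemmas~\ref{envelope} and~\ref{sections} show that all sets of reals definable over $\M$ are determined. So $\M$ begins a gap or is weak, and Theorem~\ref{steel} or Theorem~\ref{main} applies.
\end{proof}

\subsection{The scale table}

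We can now answer Question (Q). Table~\ref{table} is the counterpart, for arbitrary extender sequences, of the table in \cite{C3}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|l|c|c|}\hline
&\textsc{The mouse} $\M$&$\bS{j}(\M)$&$\bP{j}(\M)$\\ \hline\hline
1&begins a gap, collectible&iff $j=1$&never\\ \hline
2&begins a gap, not collectible&iff $j$ is odd&iff $j$ is even\\ \hline
3&does not begin a gap, weak&iff $j-n\ge0$ is even&iff $j-n\ge1$ is odd\\ \hline
4&does not begin a gap, not weak&never&never\\ \hline
\end{tabular}
\medskip
\caption{When the scale property holds; here $n=n(\M)$.}\label{table}
\end{table}

\begin{theorem}
Table~\ref{table} is correct for every $\R$--mouse $\M$ satisfying $\AD$. For the entries with $j>n(\M)$ in rows 2 and 3, and only for these, we also assume that the sets of reals definable over $\M$ are determined.
\end{theorem}

\begin{proof}
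If $\M$ begins a gap, then $\bS{1}(\M)$ consists of the sections of lightface $\Sigma_1(\M)$ relations. So it has the scale property by Theorem~\ref{steel}. The rest of row 1, and all of row 4, follow from Corollary~\ref{noscale}. That corollary also settles row 3 for $j<n$, where both classes consist of the sets of reals in $\M$. Theorem~\ref{main} gives the scale property for $\bS{n}(\M)$ in row 3. For $j\ge n$, the classes $\bS{j}(\M)$ and $\bP{j}(\M)$ have universal sets, so they cannot both have the scale property \cite[4B.13]{Mo}.

For $j>n$ in rows 2 and 3 we argue as in \cite[\S4]{C3}. First,
\[\bS{n}(\M)\subseteq\exists^\R\bP{n}(\M).\]
In row 3 this follows from the total $\bS{1}(Q)$ map $i\mapsto A_i$ in the proof of Theorem~\ref{main}. In row 2, the failure of collectibility gives a total $\bS{1}(\M)$ map $f$ from $\R$ cofinally into $o(\M)$. A $\Sigma_1$ statement then holds if and only if it holds in some $S_{f(y)}$, and the latter condition is $\bP{1}(\M)$ in $y$.

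By soundness there is a partial $\Sigma_n$ map, in parameters, from $\R$ onto $\C(\M)$. Use it to replace the outer quantifiers of a formula by real quantifiers, and use the displayed inclusion to absorb the conditions on its domain. This gives $\bP{j+1}(\M)=\forall^\R\bS{j}(\M)$ and $\bS{j+1}(\M)=\exists^\R\bP{j}(\M)$ for all $j\ge n$. The remaining entries follow from the Second Periodicity Theorem \cite[6C.2, 6C.3]{Mo}.
\end{proof}

\begin{remark}
The extra determinacy for $j>n(\M)$ is used only for periodicity, after the scales of minimal complexity have been built. We have treated sound pure extender mice. We make no claim about unsound premice or about the hybrid mice of \cite{ST}, where one would also have to show that the limit model interprets the strategy predicate correctly.
\end{remark}

\end{document}
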